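\documentclass[aps,prl,amsfonts,amsmath,twocolumn,nofootinbib]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber\\}

\begin{document}

\title{A sharper constraint on proton structure from the hydrogen
hyperfine splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The hydrogen hyperfine splitting measures the sum $\Delta_S$ of the
Zemach and polarizability terms as accurately as the other contributions
can be calculated. The largest missing contributions are recoil
corrections of relative order $\alpha^3m/M$. We write them as the known
muonium corrections plus two terms that carry the dependence on the
nuclear magnetic moment, and we find every part enhanced by $\ln\alpha$.
We also obtain the electron-line correction of order
$\alpha(Z\alpha)m/M$ in closed form. The result is
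$\Delta_S=-38.705(8)$ ppm, against the best previous value
$-38.694(20)$ ppm. In both, the error estimates uncalculated terms, and
form factor errors are counted separately. The corresponding Zemach
radius is $1.038(8)$ fm, with an error that is still set by the
polarizability.
\end{abstract}

\maketitle

{\it Introduction.} The ground-state hyperfine splitting (hfs) of
hydrogen has been measured to twelve digits~\cite{Hellwig}, and QED for
an infinitely heavy point nucleus is known to about one part in
$10^9$~\cite{EGS,HMP}. The 21 cm line can therefore serve as a precise
probe of the proton, provided that recoil is under equally good control.

Brodsky, Carlson, Hiller, and Hwang~\cite{BCHH} compared hydrogen with
muonium. They found a proton structure term $\Delta_S=-38.62(16)$ ppm and
a Zemach radius~\cite{Zemach} $r_Z=1.043(16)$ fm. Since then the
two-photon recoil term has been evaluated with dispersive form
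factors~\cite{ALM}, its radiative corrections have been computed
numerically~\cite{MPP,Pascalutsa}, and hadronic vacuum polarization has
been reevaluated~\cite{HVP}. The $(Z\alpha)^2m/M$ term of Bodwin and
Yennie~\cite{BY} has been revised by 0.11 ppm~\cite{HMP}, which supersedes
older extractions with small quoted errors, such as that of
Ref.~\cite{CNG}. The best present value is Pascalutsa's~\cite{Pascalutsa},
\be
\Delta_S=-38.694(20)\ {\rm ppm}. \label{old}
\ee
Its error stands for missing terms, chiefly those of order
$\alpha(Z\alpha)^2m/M$.

In this paper we calculate the $\ln\alpha$ terms of that order, and of
order $(Z\alpha)^3m/M$, for a nucleus with any magnetic moment. For
muonium they have long been known~\cite{K93,KN,MY,Hill}. To our knowledge
their dependence on the anomalous moment has not been given before. As in
Ref.~\cite{BCHH}, muonium supplies the most difficult part of the QED,
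although we use its calculated rather than its measured splitting.

The constraint is of current interest for two reasons. Dispersive form
factors give $r_Z=1.054(3)$ fm~\cite{LHM}, while lattice QCD gives
$1.013(16)$ fm~\cite{lattice}. Also, the searches for the hfs of muonic
hydrogen rely on predictions scaled from $\Delta_S$~\cite{Pascalutsa}.

{\it A sum rule with muonium recoil terms.} Let $m$, $M$, and $m_r$ be
the electron, nuclear, and reduced masses, and let $\mu=1+\kappa$ be half
the nuclear $g$-factor. We keep the nuclear charge $Z$ to label binding
effects. Write $E_{\rm hfs}=(1+\Delta)E_F$, with
$E_F=8(Z\alpha)^4m_r^3\mu/3mM$. Then
\ba
\Delta_S&=&\Delta-\Delta_{\rm QED}-\Delta_R-\Delta_R^{\rm rad}
-\Delta_{3\gamma}\nn
&&-\,\Delta_{vp}-\Delta_{\rm weak}-\Delta^{(3)}. \label{sum}
\ea
Here $\Delta_{\rm QED}$ is the nonrecoil point-nucleus correction,
$\Delta_R$ is the elastic two-photon recoil term, and
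$\Delta_R^{\rm rad}$ is its radiative correction. The term
$\Delta_{3\gamma}$ contains the $(Z\alpha)^2m/M$ recoil and higher-order
finite-size corrections, and $\Delta_{vp}$ is muonic and hadronic vacuum
polarization. As in Ref.~\cite{Pascalutsa}, $\Delta_S$ includes its own
radiative corrections. Electromagnetic effects within the proton count as
part of its structure.

The last term in Eq.~(\ref{sum}) is new. With $L=\ln(1/Z\alpha)$, we shall
show that
\ba
\Delta^{(3)}&=&(Z\alpha)^2L\,\Delta_R
+\frac{m}{M}\frac{L}{\pi}
\left[\alpha(Z\alpha)^2C_1+(Z\alpha)^3C_2\right],\nn
C_1&=&\frac{16}{3}L+\frac{32}{3}\ln2-\frac{431}{90}
+\frac74\kappa-\frac34\frac{\kappa}{\mu},\nn
C_2&=&-\frac23L-20\ln2+\frac{101}{9}
+\frac92\kappa-\frac{15}{2}\frac{\kappa}{\mu}, \label{main}
\ea
up to terms that contain no $L$.

At momenta well below the hadronic scale, a nucleus of spin ${\bf I}$ is
described by
\ba
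H&=&\frac{{\bf\Pi}^2}{2M}-\frac{Ze\mu}{M}\,{\bf I}\cdot{\bf B}\nn
&&-\,\frac{Ze(2\mu-1)}{4M^2}\,{\bf I}\cdot
({\bf E}\times{\bf\Pi}-{\bf\Pi}\times{\bf E}),
\ea
with $e^2=\alpha$. Apply a field ${\bf E}e^{-i\omega t}+{\rm c.c.}$ in the
gauge ${\bf A}={\bf E}/i\omega$. A coupling $ve^{-i\omega t}+{\rm h.c.}$
shifts the energy by $[v^\dagger,v]/\omega$. Adding the
${\bf E}\times{\bf A}$ seagull gives the spin-dependent response
\ba
H_2&=&\frac{Z^2\alpha}{M^2}\Big\{\frac{i}{\omega}\,{\bf I}\cdot
\left[\mu^2{\bf B}^*\!\times{\bf B}
-(2\mu-1){\bf E}^*\!\times{\bf E}\right]\nn
&&\quad+\,\frac{\mu}{\omega^2}
\left[({\bf E}^*\!\cdot\nabla)({\bf I}\cdot{\bf B})+{\rm c.c.}\right]
\Big\}. \label{H2}
\ea
Thus the hfs at order $1/M^2$ has three parts, proportional to $\mu^2$,
$2\mu-1$, and $\mu$, whatever happens on the electron side. This
decomposition is due to Pachucki~\cite{Pachucki,HMP}. Dividing by
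$E_F\propto\mu$, any such recoil correction takes the form
\be
\delta(\mu)=\delta(1)+\kappa\,\delta_B+\frac{\kappa}{\mu}\,\delta_E .
\label{split}
\ee
The first term is read off from muonium. The other two come from the
${\bf B}^*\times{\bf B}$ and ${\bf E}^*\times{\bf E}$ terms of
Eq.~(\ref{H2}). They describe the scattering by the electron of the field
of a magnetic or electric dipole at the nucleus. Momenta at the hadronic
scale add only contact interactions.

{\it The third-order logarithms.} The muonium
result~\cite{K93,KN,MY,Hill,CODATA} is Eq.~(\ref{main}) at $\kappa=0$,
with $\Delta_R=-(3Z\alpha/\pi)(m/M)\ln(M/m)$. The published $C_1$ has one
more term, $+Z^2$. It is the effect of the muon anomaly
$\kappa=Z^2\alpha/2\pi$ on the $(Z\alpha)^2L$ correction. We drop it,
because $\Delta_{3\gamma}$ already contains the full proton moment.

It remains to find $\delta_B$ and $\delta_E$. The logarithm $L$ is
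produced by integrals $\int dr/r$ over $1/m\ll r\ll1/mZ\alpha$. We sort
the contributions by the frequency $\omega$ of the exchanged photons.

(i) Frequencies $\omega\gtrsim m$ give contact operators. The Dirac
density near the origin has the factor $(mZ\alpha r)^{2\gamma-2}$, with
$\gamma^2=1-(Z\alpha)^2$. It multiplies the leading contact term by
$1+(Z\alpha)^2L$, which gives the first term of Eq.~(\ref{main}). Contact
operators with two derivatives have only power divergences in $S$ states
and give no logarithm.

(ii) Frequencies $\omega\sim1/mr^2$ give instantaneous potentials and
their iterations. The leading contribution per unit $\ln r$ is of order
$Z\alpha(m/M)/mr$. The expansion parameters are $Z\alpha mr$,
$Z\alpha/mr$, and $1/(mr)^2$. Terms independent of $r$ therefore occur
only at even orders in $Z\alpha$.

At order $(Z\alpha)^2$ the electron vertices are needed through $1/m^2$.
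The spin-dependent ones are the magnetic coupling, proportional to $1+a$,
and the spin-orbit coupling, proportional to $1+2a$, where
$a=\alpha/2\pi$. Corrections to the Darwin term, including vacuum
polarization, do not involve the electron spin ${\bf s}$ and cannot enter
$\delta_B$ or $\delta_E$ at this order. The radiative logarithms thus
follow from restoring $a$ in the operators of Ref.~\cite{HMP}.

The term $\delta_B$ is the second iteration of the spin-spin interaction.
Its logarithm at $a=0$ is $\frac74(Z\alpha)^2(m/M)L$~\cite{HMP}, and it
scales as $(1+a)^2$. The term $\delta_E$ comes from
\ba
H_E&=&\frac{2(2\mu-1)}{3mM^2}\,{\bf I}\cdot{\bf s}\,
\Big[(1+a)\frac{(Z\alpha)^2}{r^4}\nn
&&\quad+\,(1+2a)\frac{Z\alpha}{8m}\,
p^i\,\frac{3\hat r^i\hat r^j-\delta^{ij}}{r^3}\,p^j\Big],
\ea
apart from contact terms. The first operator couples the nuclear
spin-orbit term to the electron's magnetic moment. The second is the
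product of the two spin-orbit couplings. In atomic units the $1S$
logarithms of $r^{-4}$ and of $p^i(3\hat r^i\hat r^j-\delta^{ij})r^{-3}p^j$
are $-8L$ and $8L$. Hence
\be
(\delta_B,\delta_E)=(Z\alpha)^2\frac mM L
\left(\frac74(1+a)^2,\ -\frac{7+6a}{4}\right).
\ee
The part linear in $a$ gives the $\kappa$ terms of $C_1$.

(iii) Frequencies $\omega\sim1/r$ give a retarded potential of the
Casimir--Polder type. Such spin-spin forces have been studied in
scattering~\cite{HR}. Here $\omega$ far exceeds the electron's kinetic
and Coulomb energies, so the electron also responds according to
Eq.~(\ref{H2}), with $Z=\mu=1$, $M\to m$, and ${\bf I}\to{\bf s}$. The
leading contribution per unit $\ln r$ is of order $Z\alpha(m/M)/(mr)^2$,
and the expansion parameters are $Z\alpha mr$, $Z\alpha$, and $1/mr$. At
order $(Z\alpha)^3$ a logarithm can arise only from the leading potential
times the $r^2$ term of the Schr\"odinger density.

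Put $\omega=i\xi$, $y=\xi r$, $D=e^{-y}/r$, and
\be
{\cal D}^{ik}=(\nabla^i\nabla^k-\xi^2\delta^{ik})D,\quad
{\cal C}^{ik}=-\xi\epsilon^{ijk}\nabla^jD .
\ee
A unit electric dipole along $k$ produces
$(E^i,B^i)=({\cal D}^{ik},-{\cal C}^{ik})$, and a magnetic one produces
$({\cal C}^{ik},{\cal D}^{ik})$. In the starred fields the sign of
${\cal C}$ is reversed. For a nuclear response $X^{kl}F^{k*}F^l$, with
$F=E$ or $B$, the interaction energy is
\be
V=-\frac1{2\pi}\int_0^\infty d\xi\,X^{kl}H_{2,e}^{lk}.
\ee
Here $H_{2,e}^{lk}$ is the electron's response, evaluated with the starred
field of dipole $l$ and the field of dipole $k$.

The radial and transverse eigenvalues of ${\cal D}$ are
$2(1+y)e^{-y}/r^3$ and $-(1+y+y^2)e^{-y}/r^3$. After averaging over
directions, the cross products in Eq.~(\ref{H2}) give
${\bf I}\cdot{\bf s}/3$ times
\ba
&&\epsilon^{nlk}\epsilon^{nij}
({\cal D}^{il}{\cal D}^{jk}+{\cal C}^{il}{\cal C}^{jk})
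=\frac{e^{-2y}}{r^6}P_B,\nn
&&P_B=-6-12y-8y^2+4y^4 .
\ea
The electron's gradient term vanishes for magnetic dipoles because
${\cal D}$ is symmetric. For electric dipoles it adds
$4{\cal D}^{il}\nabla^i\nabla^lD$, so that $P_B$ is replaced by
\ba
P_E&=&P_B+8(1+y)(3+3y+2y^2)\nn
&=&18+36y+32y^2+16y^3+4y^4 .
\ea
The result is
\ba
V&=&\frac{(Z\alpha)^2\,{\bf I}\cdot{\bf s}}{6\pi m^2M^2r^5}
\int_0^\infty\!\frac{dy}{y^2}\,e^{-2y}
\left[\mu^2P_B+(2\mu-1)P_E\right]\nn
&=&\frac{(Z\alpha)^2\,{\bf I}\cdot{\bf s}}{6\pi m^2M^2r^5}
\left[9\mu^2-15(2\mu-1)\right]. \label{V}
\ea
The power divergence at $y=0$ belongs to region (ii). We therefore took
the finite part, $\int dy\,(1+2y)e^{-2y}/y^2=-2$.

The logarithm in $\langle r^{-5}\rangle$ is
$8\pi|\psi(0)|^2(mZ\alpha)^2L$. Dividing by the Fermi term
$8\pi Z\alpha\mu|\psi(0)|^2\,{\bf I}\cdot{\bf s}/3mM$ gives
\be
(\delta_B,\delta_E)=\frac{(Z\alpha)^3}{\pi}\frac mM L
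\left(\frac92,\ -\frac{15}2\right),
\ee
which are the $\kappa$ terms of $C_2$.

(iv) Exchanged photons with wavelengths longer than the atom would give a
logarithm only together with a $\int dy/y$ divergence in Eq.~(\ref{V}).
There is none, since $e^{-2y}P_{B,E}$ have no term linear in $y$. A
long-wavelength photon emitted and reabsorbed by the electron costs a
factor $\alpha(Z\alpha)^2$, and $\delta_{B,E}$ are already of order
$Z\alpha$. This completes the derivation of Eq.~(\ref{main}).

As a check, which the result does not depend on, we outline how the same
regions reproduce $C_2$ for muonium. The last term of Eq.~(\ref{H2}) adds
$12\mu$ to the bracket in Eq.~(\ref{V}), so region (iii) contributes
$(9-15+12)/2=3$. The spin-independent recoil potential with photon cutoff
$\lambda$ is
$[(Z\alpha)^2/mM][\frac{20}9+\frac{14}3\ln(q/m)+\frac83\ln(m/2\lambda)]$.
In second order with the Fermi term it contributes
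$\frac{14}3L+\frac29-4\ln2-\frac{16}3\ln(m/\lambda)$. Photons below
$\lambda$ contribute twice their share of the known nonrecoil self-energy
logarithms, or $-\frac{16}3L+8-16\ln2+\frac{16}3\ln(m/\lambda)$. The sum
is $-\frac23L+\frac{101}9-20\ln2$, as required.

{\it The second-order radiative term.} At the new accuracy
$\Delta_R^{\rm rad}$ also needs attention. Karshenboim estimated it as
$0.09(3)$ ppm~\cite{K97}. Reference~\cite{HMP} lists 0.072 ppm, and the
table of Ref.~\cite{Pascalutsa} implies 0.077 ppm. Equation~(\ref{split})
allows an analytic treatment.

Let $Q$ be the Euclidean photon momentum and $c$ the cosine of its angle
with the time axis. The spin-dependent forward Compton tensor has the form
$\epsilon^{\mu\nu\alpha\beta}q_\alpha A_\beta$. The part of $A$ orthogonal
to $q$ has two components proportional to $\sigma_T$ and one proportional
to $c\,\sigma_L$, where
\be
\sigma_{T,L}=\frac{8M^2}{Q^2}\int_0^1dx\,g_{T,L}\,\frac{t}{t+c^2}.
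\ee
Here $t=\nu^2/Q^2$, $g_T=g_1+g_2$, and $g_L=g_1-g_2/t$. The elastic peak
is included, and we have used the Burkhardt--Cottingham sum rule, which
has been verified in QED~\cite{TDM}. Let $e_{T,L}$ be the same integrals
for the electron, with prefactor 2. Contracting the two tensors gives the
two-photon exchange
\be
\frac{Z\alpha m}{\pi\mu M}\int\frac{dQ}{Q}
\left\langle2e_T\sigma_T+c^2e_L\sigma_L\right\rangle, \label{TPE}
\ee
averaged with the weight $(2/\pi)\sqrt{1-c^2}$. At tree level
$e_{T,L}=Q^2/(Q^2+4m^2c^2)$, and this is the standard
formula~\cite{review}.

For $Q\gg m$ the electron has $t\ge Q^2/4m^2$, so $e_{T,L}$ are
independent of $c$. The Appendix shows that both equal $1-5\alpha/4\pi$.
This factor, found in Ref.~\cite{K97} for the Zemach term, therefore
multiplies the polarizability as well.

For $Q\sim m$ the low-energy theorem gives
$\sigma_T=\mu/(c^2+\tau)+\kappa$ and
$\sigma_L=\mu^2/(c^2+\tau)-\kappa^2$, with $\tau=Q^2/4M^2$. The integrands
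of $\delta_B$ and $\delta_E$ are then $\langle(1-c^2)e_L\rangle$ and
$\langle2e_T+c^2e_L\rangle$. The Appendix evaluates them. To first order
in $m$, the electron-line correction is
\ba
\Delta_{\rm line}&=&-\frac{5\alpha}{4\pi}
(\Delta_Z+\Delta_R+\Delta_{\rm pol})\nn
&&+\,\frac{\alpha(Z\alpha)}{\pi^2}\frac mM
\left[c_0+\kappa c_B+\frac\kappa\mu c_E\right], \label{line}\\
c_0&=&6\zeta_3+3\pi^2\ln2+\tfrac12\pi^2+\tfrac{17}8=34.795,\nn
c_B&=&-\tfrac32\zeta_3-\pi^2\ln2+\tfrac{47}{48}\pi^2+\tfrac{85}{64}
=2.348,\nn
c_E&=&3\zeta_3-2\pi^2\ln2+\tfrac{77}{48}\pi^2-\tfrac{29}{64}=5.303.
\nonumber
\ea
Here $\zeta_n=\zeta(n)$, $\Delta_Z=-2Z\alpha m_rr_Z$, and $c_0$ is the
muonium constant~\cite{EKS}. The recoil part of Eq.~(\ref{line}) is
$0.1246-0.0153=0.109$ ppm. Electron vacuum polarization adds
$-0.032(1)$ ppm. Thus $\Delta_R^{\rm rad}=0.077(1)$ ppm, which confirms
the value of Ref.~\cite{Pascalutsa}.

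\begin{table}
\caption{Terms of the sum rule, Eq.~(\ref{sum}), in ppm.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lrl}
Term & Value & Source\\ \hline
$\Delta$ (measured) & 1103.480 & \cite{Hellwig,HMP}\\
$\Delta_{\rm QED}$ & 1136.092 & \cite{HMP,Pascalutsa}\\
$\Delta_R$ & 5.269 & \cite{ALM}\\
$\Delta_R^{\rm rad}$ & 0.077 & Eqs.~(\ref{line}), (\ref{vp})\\
$\Delta_{3\gamma}$ & 0.546 & \cite{HMP}\\
$\Delta_{vp}$ & 0.132 & \cite{Pascalutsa,HVP}\\
$\Delta_{\rm weak}$ & 0.058 & \cite{HMP}\\
$\Delta^{(3)}$ & 0.011 & Eq.~(\ref{main})\\ \hline
$\Delta_S$ & $-38.705$ &
\end{tabular}
\end{ruledtabular}
\end{table}

{\it Evaluation of the sum rule.} For hydrogen $L=4.9202$,
$\kappa=1.79285$, and $\alpha^3m/\pi M=6.737\times10^{-11}$. We find
$LC_1=155.0$ and $LC_2=-13.1$, so that
\be
\Delta^{(3)}=(0.0014+0.0104-0.0009)\ {\rm ppm}=0.011\ {\rm ppm}.
\ee
About 70\% of this comes from the double logarithms, which are the same as
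in muonium. The single logarithms of $C_1$ and $C_2$ almost cancel at
$\kappa=0$. In hydrogen their sum is due nearly entirely to the new
$\kappa$ terms.

The errors from uncalculated terms are estimates. To each of the orders
$\alpha(Z\alpha)^2m/M$ and $(Z\alpha)^3m/M$ we assign half of the $C_1$
contribution, or 0.0052 ppm. This allows for a constant of $\pm78$ next
to $LC_1$ or $LC_2$, or for a term $\pm10\ln(M/m)$. For comparison, the
70 Hz uncertainty from all uncalculated terms in muonium~\cite{Eides}
becomes 0.002 ppm when scaled by $m_\mu/M$. We allow 0.002 ppm for order
$\alpha^2(Z\alpha)m/M$, which is its whole muonium value scaled in the
same way. We add 0.002 ppm for structure effects in $\Delta_{3\gamma}$,
0.001 ppm for $\Delta_{\rm QED}$, and 0.001 ppm for the remaining inputs
and rounding. Combining these in quadrature, Table~\ref{tab} gives
\be
\Delta_S=-38.705(8)\ {\rm ppm}. \label{result}
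\ee

Like Eq.~(\ref{old}), this error leaves out the form factor
uncertainties. They are $^{+0.017}_{-0.004}$ ppm in $\Delta_R$~\cite{ALM}
and 0.005 ppm in $\Delta_{vp}$, if we apply the 4\% model error of
Ref.~\cite{HVP}. Both drop out of the complete two-photon exchange,
\be
\Delta_S+\Delta_R+\Delta_R^{\rm rad}+\Delta_{vp}=-33.227(8)\ {\rm ppm}.
\label{total}
\ee

{\it The Zemach radius.} Write
$\Delta_S=b_Z\Delta_Z+b_{\rm pol}\Delta_{\rm pol}$. The known factor for
the Zemach term is $b_Z=1.0153$~\cite{K97,Pascalutsa}. We give it an error
of 0.0003 for the form factor shape and two-loop terms.

By Eq.~(\ref{TPE}), the polarizability integrand is multiplied by
\be
1-\frac{5\alpha}{4\pi}+\frac{2\alpha}{3\pi}
\left(\ln\frac{Q^2}{m^2}-\frac53\right).
\ee
This correction is absent from Ref.~\cite{Pascalutsa}. The factor runs
from 1.013 to 1.019 for $Q$ between 0.2 and 1.5 GeV, and we take
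$b_{\rm pol}=1.016(10)$. With $\Delta_Z=-37.774\,(r_Z/{\rm fm})$ ppm, the
constraint becomes
\be
r_Z=\left[1.0092(6)+0.0265(3)\,\frac{\Delta_{\rm pol}}{\rm ppm}\right]
{\rm fm}. \label{rz}
\ee
The error on the intercept now includes the form factor uncertainties.
Only 0.0002 fm of it comes from Eq.~(\ref{result}).

The value $\Delta_{\rm pol}=1.09(31)$ ppm from spin structure
data~\cite{Ruth} gives $r_Z=1.038(8)$ fm, compared with $1.036(8)$ fm in
Ref.~\cite{Ruth}. Conversely, the dispersive radius~\cite{LHM} requires
$\Delta_{\rm pol}=1.69(12)$ ppm, and the lattice radius~\cite{lattice}
requires $0.1(6)$ ppm.

{\it Discussion.} Equation~(\ref{main}) brings the $\ln\alpha$ terms of
the hydrogen recoil to the order reached in muonium. The theory error on
the proton structure term falls from 0.020 to 0.008 ppm, and the central
value moves by $-0.011$ ppm. Equation~(\ref{total}) fixes a moment of the
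proton's spin-dependent Compton amplitude to 0.024\%. When the result is
scaled to muonic hydrogen, the uncertainty inherited from ordinary
hydrogen drops from 4 ppm~\cite{Pascalutsa} to 1.5 ppm.

Two limitations remain. First, we have not calculated the third-order
terms without $\ln\alpha$, and they dominate our error. By
Eq.~(\ref{split}), a better muonium measurement could supply their
$\kappa$-independent part. Second, the error on $r_Z$ itself is not
reduced, because it comes from the data on $g_1$ and $g_2$. The new terms
are also far too small to remove the 0.6 ppm difference between the
measured hfs and the prediction from scattering data~\cite{HMP}.

{\it Appendix.} Set $m=1$ and consider $\gamma^*e\to\gamma e$ in the
electron rest frame. Let $W$ be the final invariant mass, $S=W^2-1$,
$E=1+\nu$, and $K=|{\bf q}|$. The real photon has energy $U/2$ and
momentum $k_\perp$ transverse to ${\bf q}$. The Dirac trace gives
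$g_{T,L}=-(\alpha\nu/8\pi K)\int dU\,X_{T,L}$ over
$S/(E+K)<U<S/(E-K)$, with
\ba
X_T&=&j+\frac{2k_\perp^2(S+U)}{SU^2},\nn
X_L&=&j-\frac{4k_\perp^2(S+U)}{SU^2}\nn
&&+\,\frac1\nu\Big[\frac{4E+S}{U}-2-\frac{2+U}{S}-\frac{2S}{U^2}\Big],\nn
j&=&\frac{4W^2}{S^2}+\frac4{U^2}-\frac{8E}{SU}
=-\frac{16K^2k_\perp^2}{S^2U^2}.
\ea
With $\theta=\ln[(E+K)/(E-K)]$ and $Y=E\theta-2K$, integration gives
\ba
g_T&=&\frac{\alpha\nu}{8\pi K}\Big(\frac{8Y}S-2N\Big),\nn
g_L&=&\frac{\alpha\nu}{8\pi K}\Big(\frac{8Y}S+4N-\frac R\nu\Big),
\label{g}\\
N&=&\frac{S}{4K^2}\Big[(2E-1)\theta-4K+\frac{2EK}{W^2}\Big],\nn
R&=&4Y+S\theta-2EKS/W^4 .\nonumber
\ea

Use the variables $z=e^{-\eta}=(K-\nu)/(K+\nu)$ and $u=K-\nu$, so that
$Q^2=u^2/z$ and $0<u\le1-z$. The angular averages are
\be
\Big\langle\frac t{t+c^2}\Big\rangle=1-z,\qquad
\Big\langle\frac{4c^2t}{t+c^2}\Big\rangle=(1-z)^2 .
\ee
Hence $\int(dQ/Q)\langle e\rangle=\int d\eta\,h$, and inserting $4c^2$
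multiplies $h$ by $1-z$. The inelastic part of $h$ is $\alpha/8\pi$ times
the $u$ integral of the parentheses in Eq.~(\ref{g}). Define
\ba
{\cal H}&=&\int_0^\eta\! v\coth\frac v2\,dv,\qquad
\tilde{\cal H}=\int_0^\eta\! v\tanh\frac v2\,dv,\nn
{\cal Z}&=&{\cal H}+\eta(\cosh\eta-1)-2\sinh\eta ,
\ea
and $Q_\eta=2\sinh(\eta/2)$. With an infrared cut $S>S_0$,
\ba
\int\! du\,N&=&\frac{z(1-z){\cal Z}}{(1+z)^2},\qquad
\int\! du\,\frac R\nu=\frac{8z{\cal Z}}{1-z},\\
\int\! du\,\frac YS&=&(1+z)(\eta\coth\eta-1)\ln\frac{Q_\eta^2}{S_0}
-\frac{1-z}2{\cal H}.\nonumber
\ea

The elastic peak lies at $Q=Q_\eta$. It adds $(1+z)/2$ times $G_EG_M$ to
$h_T$, and $(1+z)/2$ times $G_M^2$ to $h_L$, where these are the electron
form factors. The standard one-loop results are
$F_2=\alpha\eta/(2\pi\sinh\eta)$ and, for $2(F_1-1)$ plus soft emission
with $S<S_0$, $\alpha/\pi$ times
\ba
{\cal V}(S_0)&=&2(\eta\coth\eta-1)\ln S_0-1-\tfrac12\eta\tanh\tfrac12\eta
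\nn&&+\,(3\eta-{\cal H}-2\tilde{\cal H})\coth\eta .
\ea
The cut cancels. In units of $\alpha/\pi$, the one-loop densities are
\ba
h_T&=&h_0+\frac{\eta z}{2(1-z)}-\frac{\eta(1-z)}8
-\frac{z(1-z){\cal Z}}{4(1+z)^2},\nn
h_L&=&h_0+\frac{z(\eta-{\cal Z})}{1-z}+\frac{z(1-z){\cal Z}}{2(1+z)^2},\nn
h_0&=&\tfrac12(1+z){\cal V}(Q_\eta^2)-\tfrac12(1-z){\cal H}.
\ea

A cutoff $Q^2<e^{\eta_0}$ means $\eta<\eta_0-2\ln u$. In the strip
$\eta>\eta_0$ we use the asymptotic forms $Y/S=(\theta-2)/2b$,
$N=b(\theta-2)+\frac12$, and $R/\nu=4(\theta-2)+2b\theta-1/b$, where
$b=1-u$ and $\theta=\eta+\ln(u/b)$. With
$\Omega=\frac54\zeta_3-\frac12\pi^2\ln2$, the integrals including the
strip are
\ba
h_0:&&\tfrac18\eta_0^2-\tfrac12\eta_0+
\begin{cases}\frac32\zeta_3-\pi^2\ln2+4\zeta_2-\frac34\\
\frac52\zeta_2-\frac{43}{16}\end{cases}\nn
N:&&\tfrac14\eta_0^2+\tfrac12\eta_0+
\begin{cases}\Omega+2\zeta_2-\frac32\\
4\Omega+9\zeta_2-\frac{59}8\end{cases}\nn
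R/\nu:&&2\eta_0^2+3\eta_0+
\begin{cases}24\zeta_3-12\zeta_2-8\\ 4\zeta_2-7\end{cases}
\ea
for the weights $1$ (upper) and $1-z$ (lower). The remaining Pauli terms
are elementary.

At tree level the integrals of $\langle e_T\rangle$, $\langle e_L\rangle$,
and $\langle4c^2e_L\rangle$ are $\eta_0/2$ plus $\frac12$, $\frac12$, and
$-\frac14$. At one loop $\eta_0^2$ cancels, and each grows as
$-5\eta_0/8$. This gives the factor $1-5\alpha/4\pi$. After removing that
factor, the three constants are
\ba
c_T&=&\tfrac{19}{16}\zeta_3-\tfrac78\pi^2\ln2+\tfrac23\pi^2+\tfrac38,\nn
c_L&=&-\tfrac78\zeta_3-\tfrac54\pi^2\ln2+\tfrac54\pi^2+\tfrac18,\nn
c_4&=&\tfrac52\zeta_3-\pi^2\ln2+\tfrac{13}{12}\pi^2-\tfrac{77}{16}.
\ea
Then $c_B=c_L-c_4/4$ and $c_E=2c_T+c_4/4$.

For a Dirac nucleus the recoil density is $h_L-4h_T(1+z)/(1-z)^2$, with
the finite part taken at $\eta=0$. Its constant is $\frac92$ at tree level
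and $6\zeta_3+3\pi^2\ln2+\frac12\pi^2-\frac72$ at one loop. Adding
$\frac54\cdot\frac92$ to the latter reproduces the known $c_0$, which
checks both densities.

For vacuum polarization, insert $2\Pi$ in Eq.~(\ref{TPE}), where
$\Pi=(\alpha/3\pi)[\beta^2-\frac83+\frac12\beta(3-\beta^2)\eta]$ and
$\beta=\coth(\eta/2)$. For $Q\gg m$ the elastic recoil integrand $w$ is
given by
\ba
\mu w&=&4G_EG_M\big(\sqrt{1+1/\tau}-1-1/\sqrt\tau\big)+2F_1F_2\nn
&&+\,G_M^2\big(\sqrt{1+\tau}-\sqrt\tau\big)^2-F_2^2/4,
\ea
now with proton form factors. Its limit at small $Q$ is
$w_0=-3+\frac34\kappa+\frac94\kappa/\mu=-0.211$. Let $\ell=\ln(M/m)$ and
$J_k=\int(dQ/Q)\ln^k(Q^2/M^2)\,[w-w_0\Theta(M-Q)]$. Treating $Q\sim m$
with the tree densities above gives $\alpha(Z\alpha)m/\pi^2M$ times
\ba
&&\tfrac23\left[w_0\big(\ell^2-\tfrac53\ell\big)
+\big(2\ell-\tfrac53\big)J_0+J_1\right]\nn
&&\quad-\,\tfrac13\pi^2-2+\tfrac{11}{16}\kappa
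+\big(\tfrac13\pi^2-\tfrac{65}{48}\big)\kappa/\mu . \label{vp}
\ea
Without the insertion, the same integral is $Z\alpha m/\pi M$ times
$w_0\ell+\frac92+\frac9{16}\kappa+\frac{15}{16}\kappa/\mu+J_0$. It equals
$\Delta_R$ in the convention with $m$ in the Zemach term, which is
5.291 ppm~\cite{HMP}. This fixes $J_0=-0.34$. For dipole form factors, a
trapezoidal sum by hand in steps of a factor 2 in $Q$ gives
$J_1\approx1.9$, to which we assign an error of 0.5.
Equation~(\ref{vp}) is then $-0.032(1)$ ppm. The choice between $m$ and
$m_r$ in the Zemach term changes it by less than this error.

\end{document}
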